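\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ecount}{\mathcal{N}}
\newcommand{\dsc}{f_{\mathrm{sc}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\title{Sparse regular random graphs:\\ A short proof of the local semicircle law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the local semicircle law of
Dumitriu and Pal for random regular graphs of polylogarithmic degree. We
work with the difference of the indicators of two vertices that share a
neighbor. Where the graph looks like a tree, the spectral measure of this
vector has exactly the low moments of the semicircle law. In every
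$d$-regular graph, the average of these measures is within $1/d$ of the
empirical spectral distribution. The proof needs no resolvents, quadrature
or Kesten--McKay law, and its only probabilistic step is one double count.
\end{abstract}

\section{Introduction}

Let $3\le d<n$ with $nd$ even, and let $G(n,d)$ be chosen uniformly among
the simple $d$-regular graphs on $\{1,\ldots,n\}$. Write $A$ for its
adjacency matrix and $\ecount_I$ for the number of eigenvalues of
$H=(d-1)^{-1/2}A$ in a set $I\subset\rr$, counted with multiplicity. We
compare the empirical spectral distribution (ESD) $\mu(I)=\ecount_I/n$ with
the semicircle law $\sigma$, whose density is
\[
\dsc(x)=\frac{1}{2\pi}\sqrt{4-x^2},\qquad -2<x<2.
\]
When $d$ grows with $n$, the comparison can be made at two levels:
\begin{itemize}
\item[(i)] Global law: $\mu(I)$ is close to $\sigma(I)$ for each fixed
interval $I$.
\item[(ii)] Local law: the error is small relative to the length $|I|$,
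even for intervals that shrink as $n$ grows.
\end{itemize}

For fixed $d$, McKay~\cite{McKay81} used the scarcity of short cycles to
identify the limiting spectrum, now called the Kesten--McKay law. Dumitriu
and Pal~\cite{DP} proved (i) for $d=n^{o(1)}$ tending to infinity, and (ii)
for $d$ a power of $\log n$. For (ii) they compute resolvents of finite
trees through Chebyshev polynomials, transfer these to the graph by block
inversion, apply the cycle estimates of McKay, Wormald and
Wysocka~\cite{MWW}, and invert the Stieltjes transform following Tao and
Vu~\cite{TV}.

Tran, Vu and Wang~\cite{TVW} treated all growth rates, on scales of about
$d^{-1/10}$, by comparison with Erd\H{o}s--R\'enyi graphs. Gong, Li and
Liu~\cite{GLL} strengthened the global law of~\cite{DP} using
nonbacktracking walks. Much longer arguments reach nearly optimal scales;
see Bauerschmidt, Knowles and Yau~\cite{BKY} for $d\ge(\log n)^4$, and
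Bauerschmidt, Huang and Yau~\cite{BHY} and the notes~\cite{HY} for fixed
$d$.

The simplest earlier route to (ii) that we know, and the closest to ours, is
due to Geisinger~\cite{Gei}; it has precursors in Li and Sol\'e~\cite{LS}
and Sodin~\cite{Sod}. It matches the moments of the spectral measure at a
vertex with those of the Kesten--McKay law. It then applies the
Chebyshev--Markov--Stieltjes inequalities, which rest on polynomial
interpolation and Gaussian quadrature, and estimates the resulting
Christoffel numbers. An estimate on short cycles and a comparison of the
Kesten--McKay density with $\dsc$ complete the argument.

Our purpose is to give a simpler proof of the main result
of~\cite{DP}, which is Theorem~2 there.

\begin{theorem}[Dumitriu and Pal]\label{local}
Fix $\delta>0$, $\gamma>0$ and $0<\alpha<\min(1,1/\gamma)$. Let
$d_n=(1+o(1))(\log n)^\gamma$ be integers with $nd_n$ even, and put
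$\eta_n=\sinh(d_n^{-\alpha})$. With probability $1-o(1/n)$, the graph
$G(n,d_n)$ satisfies
\[
\biggl|\ecount_I-n\int_I\dsc(x)\,dx\biggr|<\delta n|I|
\]
for all intervals $I\subset\rr$ with $|I|\ge2\eta_n$.
\end{theorem}

The statement in~\cite{DP} has the same $\eta_n$ and asks for
$|I|\ge\max\{2\eta_n,\eta_n/(-\delta\log\delta)\}$, so it is contained in
Theorem~\ref{local}. We obtain the theorem from an explicit bound.

\begin{theorem}\label{rate}
With probability at least $1-\exp(-\sqrt n/\log n)$, the graph $G(n,d)$
satisfies
\[
|\mu(I)-\sigma(I)|\le\frac1d+250\,\frac{\log d}{\log n}
\qquad\text{for all intervals } I\subset\rr.
\]
\end{theorem}

\begin{rmk}
This rate is not new. It appears in \cite[Theorem~2.2]{Gei}, with a smaller
constant on the second term, but with probability $1-o(1)$ rather than the
$1-o(1/n)$ that Theorem~\ref{local} requires. Theorem~\ref{rate} also
contains the global law \cite[Theorem~1]{DP}, since the bound tends to zero
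when $d\to\infty$ and $d=n^{o(1)}$.
\end{rmk}

The main saving comes from testing $H$ on $\one_u-\one_v$, where $u$ and $v$
have a common neighbor, instead of on a single vertex. On a tree this vector
produces the semicircle law exactly, for every $d$. A sum of squares then
takes us back to the ESD, so the Kesten--McKay law never enters. There are
two further savings. Taylor's formula and the standard smoothing inequality
replace the theory of orthogonal polynomials, and a single switching gives
the probability bound without any moment estimates for cycle counts.

The tools have well-known sources. Difference vectors and their sine
representation appear in the decomposition of trees by Allard and
Froese~\cite{AF}. Comparing measures with equal moments through their
characteristic functions is a standard device; see
\cite[Chapter~10]{RKSF} and \cite[Section~3.2]{KM}. Switchings go back to
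McKay~\cite{McKay85} and were applied to short cycles in~\cite{MWW}; our
tail recursion is in the spirit of the size biased couplings of Cook,
Goldstein and Johnson~\cite{CGJ}. Our contribution is the averaging argument
of Lemma~\ref{average} and the short proof that these pieces form together.

Section~\ref{cycles} contains the probabilistic estimate.
Section~\ref{distance} contains the spectral argument and the proofs of both
theorems. The Appendix gives the textbook proof of the smoothing inequality,
so that no step depends on a citation.

\section{Counting the vertices near short cycles}\label{cycles}

In a $d$-regular graph, let $B(w,r)$ be the subgraph induced by the vertices
within distance $r$ of $w$. It has at most $1+d+\cdots+d^r\le d^{r+1}$
vertices. Call $w$ \emph{$r$-good} if $B(w,r)$ is a tree and \emph{$r$-bad}
otherwise, and let $Y_r$ be the number of $r$-bad vertices.

\begin{lemma}\label{switch}
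Let $r,j\ge1$ be integers and $K=2d^{2r+3}$. In $G(n,d)$ we have
$P(Y_r\ge jK)\le1/j!$.
\end{lemma}

\begin{proof}
We may assume $K\le n$, as otherwise the event is empty. Let $\cG_j$ be the
set of simple $d$-regular graphs on $\{1,\ldots,n\}$ with $Y_r\ge jK$. Since
$\cG_0$ is the whole sample space, it suffices to prove
$j|\cG_j|\le|\cG_{j-1}|$ for all $j\ge1$.

For each $G\in\cG_j$ and each $r$-bad vertex $w$ of $G$, fix a breadth-first
spanning tree of $B(w,r)$ rooted at $w$, and an edge $ab$ of $B(w,r)$
outside this tree. Now choose any vertex $x\notin B(w,r+2)$ and any neighbor
$y$ of $x$. As $d^{r+3}\le K/2\le n/2$, there are at least $nd/2$ choices of
$(x,y)$. Neither $x$ nor $y$ is equal or adjacent to $a$ or $b$. Hence
replacing the edges $ab,xy$ by $ax,by$ gives a simple $d$-regular graph
$G'$.

If a vertex lies outside $B(a,r)$ and $B(x,r)$, then its ball of radius $r$
loses no edge; so if it is $r$-bad in $G$, it is $r$-bad in $G'$. Thus $Y_r$
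drops by at most $2d^{r+1}\le K$, and $G'\in\cG_{j-1}$.

Conversely, $G$ is determined by $G'$ and $(w,a,b,x,y)$. Given $G'$, there
are $n$ choices of $w$. The spanning tree survives in $G'$, so $a$ and $b$
are still within distance $r$ of $w$, which leaves at most $d^{2r+2}$
choices of $(a,b)$. Finally $x$ and $y$ are neighbors of $a$ and $b$ in
$G'$, respectively, which leaves $d^2$ choices. Counting the tuples
$(G,w,x,y)$ in both ways gives
\[
|\cG_j|\cdot jK\cdot\frac{nd}{2}\le|\cG_{j-1}|\cdot nd^{2r+4}
=|\cG_{j-1}|\cdot K\cdot\frac{nd}{2}.\qedhere
\]
\end{proof}

\section{Bounding the distance from the ESD to the semicircle law}
\label{distance}

Until Section~\ref{finish}, the graph is an arbitrary simple $d$-regular
graph on $n$ vertices. The argument has three steps.
\begin{itemize}
\item[] Step 1. Attach a probability measure to each pair of neighbors of a
vertex, and show that at a good vertex its low moments are those of $\sigma$
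(Section~\ref{step1}).
\item[] Step 2. Deduce that it is close to $\sigma$ on all intervals
(Section~\ref{step2}).
\item[] Step 3. Average over the pairs to recover the ESD
(Section~\ref{step3}).
\end{itemize}

\subsection{Spectral measures of pairs of vertices}\label{step1}

Let $\psi_1,\ldots,\psi_n$ be a real orthonormal basis of eigenvectors of
$H$, with eigenvalues $\lambda_1,\ldots,\lambda_n$.

\begin{defn}
For distinct vertices $u$ and $v$, let
\[
\nu_{uv}(I)=\frac12\sum_{j:\,\lambda_j\in I}
\bigl(\psi_j(u)-\psi_j(v)\bigr)^2.
\]
This is the spectral measure of $H$ at the unit vector
$\xi=(\one_u-\one_v)/\sqrt2$. It is a probability measure, and its $p$th
moment is $\langle\xi,H^p\xi\rangle$.
\end{defn}

\begin{lemma}\label{moments}
Let $m\ge1$, and let $u,v$ be distinct neighbors of an $(m+1)$-good vertex
$w$. Then $\nu_{uv}$ and $\sigma$ have the same moments of orders
$0,1,\ldots,2m$.
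\end{lemma}

\begin{proof}
Put $q=d-1$ and root the tree $B(w,m+1)$ at $w$. For $1\le k\le m+1$, let
$U_k$ and $V_k$ be the sets of vertices at depth $k$ in the branches through
$u$ and $v$. These sets are disjoint and $|U_k|=|V_k|=q^{k-1}$, so the
vectors
\[
\xi_k=\frac{\one_{U_k}-\one_{V_k}}{\sqrt{2q^{k-1}}},\qquad 1\le k\le m+1,
\]
are orthonormal. We have $A\one_{U_1}=\one_{U_2}+\one_w$ and
$A\one_{U_k}=\one_{U_{k+1}}+q\one_{U_{k-1}}$ for $2\le k\le m$, and likewise
for the $V_k$. The term $\one_w$ cancels in the difference. Setting
$\xi_0=0$, we get
\[
H\xi_k=\xi_{k+1}+\xi_{k-1},\qquad 1\le k\le m.
\]
The functions $s_k=\sqrt{2/\pi}\,\sin k\theta$, $k\ge1$, are orthonormal in
$L^2(0,\pi)$ and obey the same recursion, with $s_0=0$ and with
multiplication by $2\cos\theta$ in place of $H$. The linear isometry
$\xi_k\mapsto s_k$ therefore sends $H^a\xi_1$ to $(2\cos\theta)^as_1$ for
$0\le a\le m$. For $0\le a,b\le m$, the substitution $x=2\cos\theta$ gives
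\[
\langle\xi_1,H^{a+b}\xi_1\rangle=\langle H^a\xi_1,H^b\xi_1\rangle
=\frac2\pi\int_0^\pi(2\cos\theta)^{a+b}\sin^2\theta\,d\theta
=\int x^{a+b}\,d\sigma(x).\qedhere
\]
\end{proof}

\subsection{From moments to intervals}\label{step2}

Let $\nu$ be a compactly supported probability measure on $\rr$, and write
$\hat\nu(t)=\int e^{itx}\,d\nu(x)$. We use Esseen's smoothing
inequality~\cite{Ess} in the following form, proved in the Appendix: for
every $T>0$,
\begin{equation}\label{esseen}
\sup_x\bigl|\nu((-\infty,x])-\sigma((-\infty,x])\bigr|
\le\frac1\pi\int_{-T}^T\frac{|\hat\nu(t)-\hat\sigma(t)|}{|t|}\,dt+\frac5T.
\end{equation}

\begin{lemma}\label{intervals}
If $m\ge1$ and $\nu$ has the same moments as $\sigma$ of orders
$0,1,\ldots,2m$, then $|\nu(I)-\sigma(I)|\le30/m$ for every interval $I$.
\end{lemma}

\begin{proof}
The function $e^{itx}$ differs from its Taylor polynomial of degree $2m-1$
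by at most $(tx)^{2m}/(2m)!$. This polynomial has the same integral under
both measures. Their common moment of order $2m$ is at most $2^{2m}$,
because $\sigma$ lives on $[-2,2]$. Since $(2m)!\ge(2m/e)^{2m}$,
\[
|\hat\nu(t)-\hat\sigma(t)|\le\frac{2(2t)^{2m}}{(2m)!}
\le2\Bigl(\frac tT\Bigr)^{2m},\qquad\text{where } T=\frac me.
\]
For this $T$, the right-hand side of (\ref{esseen}) is at most
$2/(\pi m)+5e/m\le15/m$. Apply this bound at both endpoints of $I$, taking
one-sided limits where needed.
\end{proof}

\subsection{From pairs of vertices to the whole graph}\label{step3}

\begin{lemma}\label{average}
For every integer $m\ge1$ and every interval $I$,
\[
|\mu(I)-\sigma(I)|\le\frac1d+\frac{30}{m}+\frac{Y_{m+1}}{n}.
\]
\end{lemma}

\begin{proof}
Let $\bar\nu$ be the average of $\nu_{uv}$ over the $nd(d-1)$ ordered
triples $(w,u,v)$ in which $u$ and $v$ are distinct neighbors of $w$. The
vertex $w$ is $(m+1)$-bad in a fraction $Y_{m+1}/n$ of the triples, so
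Lemmas~\ref{moments} and~\ref{intervals} give
\[
|\bar\nu(I)-\sigma(I)|\le\frac{30}{m}+\frac{Y_{m+1}}{n}.
\]
To compare $\bar\nu$ with $\mu$, expand the squares. For each $j$,
\begin{equation}\label{squares}
\frac12\sum_w\sum_{u,v\sim w}\bigl(\psi_j(u)-\psi_j(v)\bigr)^2
=\sum_w\Bigl(d\sum_{u\sim w}\psi_j(u)^2-(A\psi_j)(w)^2\Bigr)
=d^2-(d-1)\lambda_j^2.
\end{equation}
This is at most $d^2$. Thus the $j$th eigenvalue contributes mass at most
$d/(n(d-1))$ to $\bar\nu$, and it contributes mass $1/n$ to $\mu$. Hence
$\mu(S)\ge(1-1/d)\bar\nu(S)\ge\bar\nu(S)-1/d$ for every set $S$. Taking
$S=I$ and $S=\rr\setminus I$ yields $|\mu(I)-\bar\nu(I)|\le1/d$.
\end{proof}

\begin{rmk}
By (\ref{squares}), $\bar\nu$ is the ESD reweighted by $d/(d-1)-x^2/d$. On
$(-2,2)$ this weight is the ratio of $\dsc$ to the rescaled Kesten--McKay
density, which explains why the latter is not needed.
\end{rmk}

\subsection{The local law}\label{finish}

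It remains to choose the parameters in Lemmas~\ref{switch}
and~\ref{average}.

\begin{proof}[Proof of Theorem~\ref{rate}]
Let $\ell=\log n/\log d$, so that $n=d^\ell$ and $\ell\le\log n$. The claim
is trivial if $\ell<250$, so assume $\ell\ge250$. Take
\[
m=\lceil\ell/8\rceil,\qquad r=m+1,\qquad j=\lceil\sqrt n/\ell\rceil.
\]
Then $K=2d^{2m+5}\le d^{\ell/4+8}\le\sqrt n$. Also
$\sqrt n/\ell\ge3^{\ell/2}/\ell\ge e^2$, so $j\le2\sqrt n/\ell$ and
$j!\ge(j/e)^j\ge e^j\ge\exp(\sqrt n/\log n)$. By Lemma~\ref{switch}, we have
$Y_{m+1}<jK\le2n/\ell$ with the stated probability. On this event,
Lemma~\ref{average} gives $|\mu(I)-\sigma(I)|\le1/d+240/\ell+2/\ell$ for all
intervals $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Since $\eta_n\ge d_n^{-\alpha}$, $\alpha<1$ and $\alpha\gamma<1$,
\[
\frac1{\eta_n}\biggl(\frac1{d_n}+250\,\frac{\log d_n}{\log n}\biggr)
\le d_n^{\alpha-1}+250\,\frac{d_n^{\alpha}\log d_n}{\log n}
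\longrightarrow0.
\]
For large $n$, the bound of Theorem~\ref{rate} is therefore less than
$2\delta\eta_n$, which is at most $\delta|I|$ whenever $|I|\ge2\eta_n$. The
exceptional event has probability at most $\exp(-\sqrt n/\log n)=o(1/n)$.
\end{proof}

\section*{Appendix: The smoothing inequality}

We prove (\ref{esseen}) by the classical argument, as in
Feller~\cite[Section~XVI.3]{Fel}. Let
$D(x)=\nu((-\infty,x])-\sigma((-\infty,x])$ and $\Delta=\sup|D|$. The
function $D$ has compact support, and integration by parts gives
$|\int e^{itx}D(x)\,dx|=|\hat\nu(t)-\hat\sigma(t)|/|t|$. The Fej\'er kernel
\[
F(y)=\frac{1-\cos Ty}{\pi Ty^2}
=\frac1{2\pi}\int_{-T}^T\Bigl(1-\frac{|t|}T\Bigr)e^{ity}\,dt
\]
is a probability density. Put $h=16/(\pi T)$. By the first formula, $F$ has
mass at most $4/(\pi Th)=1/4$ outside $[-h,h]$. By the second, for every
$z\in\rr$,
\[
\biggl|\int D(z+y)F(y)\,dy\biggr|\le
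J:=\frac1{2\pi}\int_{-T}^T\frac{|\hat\nu(t)-\hat\sigma(t)|}{|t|}\,dt.
\]

Since $\dsc\le1/\pi$, we have $D(x+s)\ge D(x)-s/\pi$ and
$D(x-s)\le D(x)+s/\pi$ for $s\ge0$. Fix $x$. Set $g(y)=\Delta+D(x+h+y)$ if
$D(x)\ge0$, and $g(y)=\Delta-D(x-h+y)$ otherwise. In both cases $g\ge0$ on
$\rr$ and $g\ge\Delta+|D(x)|-2h/\pi$ on $[-h,h]$. Therefore
\[
\Delta+J\ge\int g(y)F(y)\,dy
\ge\frac34\Bigl(\Delta+|D(x)|-\frac{2h}\pi\Bigr).
\]
Taking the supremum over $x$ gives $\Delta\le2J+3h/\pi$. As
$3h/\pi=48/(\pi^2T)\le5/T$, this proves (\ref{esseen}).\qed

\end{document}
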